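\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={131mm,200mm},centering]{geometry}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\mg}[1]{\# #1}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}

\title{The magnitude of a graph, by change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
Leinster proved two theorems on the magnitude of a graph glued together from
two pieces: an inclusion-exclusion formula, and invariance under Whitney
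twists along an edge.  We deduce both, in full generality, from a single
change of basis.  In the new basis, the matrix that defines magnitude is
block diagonal in the first case, and is unaffected by the twist in the
second.  The proofs are self-contained and need no weightings, path-counting
or homology.
\end{abstract}

\section{Introduction}

\begin{center}
\parbox{.85\textwidth}{%
\emph{\ldots\ we think basis-free, we write basis-free, but when the chips
are down we close the office door and compute with matrices like fury.}

\hfill Irving Kaplansky~\cite{Kapl}}
\end{center}

\noindent
Many invariants are defined in terms of one basis and best understood in
terms of another.  Magnitude, a notion of size for metric spaces and other
enriched categories~\cite{MMS}, is defined using the basis of points.  For a
graph $X$, one inverts the matrix $(q^{d(x,y)})$ indexed by the vertices,
then adds up the entries to get a rational function $\mg{X}$.

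Leinster's paper on graph magnitude~\cite{MG} has two main theorems.  The
first \cite[Theorem~4.9]{MG} says that
\[
\mg{(G \cup H)} = \mg{G} + \mg{H} - \mg{(G \cap H)}
\]
if $G \cap H$ is convex and $H$ projects to it.  The second
\cite[Theorem~5.2]{MG}, conjectured by Willerton, says that when two graphs
are glued along an edge, the magnitude of the result is the same whichever
way round they are glued.

The original proofs are separate.  Each writes down a candidate solution of
a system of linear equations and verifies it case by case; for the twist,
this takes six auxiliary sums and a symmetry identity between them.  Later
proofs are homological.  Hepworth and Willerton~\cite{HW} obtained the first
theorem from a Mayer--Vietoris sequence.  Roff~\cite{Roff} proved the second,
and extended it to what she named sycamore twists, by discarding an acyclic
complex of paths.  Tajima and Yoshinaga~\cite{TY} treated both results by
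discrete Morse theory.

Here we derive both theorems from one substitution.  Whenever a vertex $h$ of
$H$ outside $G$ has a projection $\pi(h)$ in $G \cap H$, we replace it by the
vector
\[
h - q^{d(h, \pi(h))} \pi(h),
\]
which is orthogonal to all of $G$.  If every vertex can be treated in this
way, the matrix splits into two blocks, and inclusion-exclusion follows.  In
a twist, the vertices that cannot be so treated are equidistant from the two
gluing points, so their distances do not notice the twist anyway.

The ingredients are not new.  The facts about distances that we use are
in~\cite{MG}, and we reprove them.  The division of the vertices into
projecting and equidistant ones is implicit in Leinster's proof, and was
singled out by Roff~\cite{Roff}.  For positive definite metric spaces,
Meckes \cite[Section~3]{Meck} described magnitude as the squared norm of the
total mass functional, and Lemma~\ref{lemma:basis} is an algebraic form of
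that description.  Elimination at a leaf or cut vertex is a standard way to
handle the matrix $(q^{d(x,y)})$~\cite{BLP,CK}, and Schur complements and
block inversion have been used to study inclusion-exclusion for
magnitude~\cite{BDKF,Gomi}.  What appears to be new is the observation that
eliminating at the projecting vertices \emph{only} makes the matrices of two
twisted graphs equal.

Section~\ref{sec:defn} shows that magnitude can be computed in any basis.
Section~\ref{sec:union} constructs the basis we need and proves the
inclusion-exclusion formula, and Section~\ref{sec:Whitney} applies the same
basis to twists.  The proofs rely on no outside results, and do not depend on
the examples or remarks.

\section{The definition, in any basis}
\label{sec:defn}

We recall the definition of magnitude, then free it from its dependence on
the basis of vertices.

All graphs are finite, simple and undirected, but need not be connected.  The
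vertex-set of $X$ is $V(X)$, and $x \in X$ means $x \in V(X)$.  The
shortest-path distance $d = d_X$ may take the value $\infty$; we put
$q^\infty = 0$ and $\min\emptyset = \infty$.

The matrix $Z_X = (q^{d(x,y)})_{x,y \in X}$ reduces to the identity at
$q = 0$, so it is invertible over the field $\rationals(q)$.  Write $\one$
for a column vector of $1$s.

\begin{defn}[Leinster]
The \demph{magnitude} of $X$ is
$\mg{X} = \one\tr Z_X^{-1} \one \in \rationals(q)$.
\end{defn}

Let $L(X)$ be the $\rationals(q)$-vector space with basis $V(X)$.  It carries
a symmetric bilinear \demph{pairing} and a linear functional $m$, the
\demph{mass}, given on vertices by
\[
\ip{x}{y} = q^{d(x,y)},
\qquad
m(x) = 1.
\]
For a finite family $B$ of vectors, write $Z_B$ for the matrix
$(\ip{a}{b})_{a,b \in B}$ and $m_B$ for the column $(m(b))_{b \in B}$.  When
$Z_B$ is invertible, put
\[
\mg{B} = m_B\tr Z_B^{-1} m_B.
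\]

\begin{lemma}
\label{lemma:basis}
For every basis $B$ of $L(X)$, the matrix $Z_B$ is invertible and
$\mg{B} = \mg{X}$.
\end{lemma}

\begin{proof}
Let $P$ be the invertible matrix whose columns express the members of $B$ in
terms of vertices.  Then $Z_B = P\tr Z_X P$ and $m_B = P\tr\one$, so the
factors $P$ and $P\tr$ cancel in $m_B\tr Z_B^{-1} m_B$.
\end{proof}

\begin{example}
Let $X$ be a single edge, with ends $x$ and $y$.  The basis $B = (x, y - qx)$
is orthogonal, with $Z_B = \operatorname{diag}(1, 1 - q^2)$ and masses $1$
and $1 - q$.  Hence $\mg{X} = 1 + (1-q)^2/(1-q^2) = 2/(1+q)$.
\end{example}

\section{Unions of graphs}
\label{sec:union}

We now choose a basis adapted to a union, and read off the
inclusion-exclusion formula.

A subgraph $U$ of $X$ is \demph{convex} if $d_U$ is the restriction of $d_X$.
In that case, $L(U)$ is a subspace of $L(X)$ with the same pairing and mass.
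Throughout this section, $X$ is the union of subgraphs $G$ and $H$ whose
intersection $K = G \cap H$ is convex in $X$.

\begin{lemma}
\label{lemma:dist}
Both $G$ and $H$ are convex in $X$, and for all $g \in G$ and $h \in H$,
\begin{equation}
\label{eq:through}
d(g, h) = \min_{k \in K} \bigl( d(g, k) + d(k, h) \bigr).
\end{equation}
\end{lemma}

\begin{proof}
In a path between two vertices of $G$, consider a maximal run of edges not in
$G$.  These edges are in $H$, so both ends of the run are in $K$, and the run
can be replaced by a path in $K$ that is no longer.  Doing this for every run
shows that $G$ is convex.  The same holds for $H$.

Given a path from $g$ to $h$, follow it until it ends or is about to use an
edge not in $G$.  Either way, the vertex reached is in $K$.  Together with
the triangle inequality, this gives~\eqref{eq:through}.
\end{proof}

\begin{defn}
A vertex $h \in H$ \demph{projects} to $K$ if there is some $\pi(h) \in K$,
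at finite distance from $h$, such that
\[
d(k, h) = d(k, \pi(h)) + d(\pi(h), h)
\qquad
(k \in K).
\]
(Then $\pi(h)$ is the unique point of $K$ nearest to $h$.)  The graph $H$
\demph{projects} to $K$ if each of its vertices at finite distance from $K$
does.
\end{defn}

For each $h \in V(H) \setminus V(K)$, define $h' \in L(H)$ by
\[
h' =
\begin{cases}
h - q^{d(\pi(h), h)} \pi(h) & \text{if $h$ projects to $K$,} \\
h                           & \text{otherwise,}
\end{cases}
\]
and let $C$ be the family of all these vectors.  By Lemma~\ref{lemma:dist},
the distances here can be measured in $H$, so $C$ depends only on the pair
$K \subseteq H$.  Since $h' - h \in L(K)$, the family $V(G) \cup C$ is a
basis of $L(X)$, and $V(K) \cup C$ is a basis of $L(H)$.

\begin{lemma}
\label{lemma:orth}
If $h \in V(H) \setminus V(K)$ projects to $K$, then $\ip{g}{h'} = 0$ for all
$g \in G$.
\end{lemma}

\begin{proof}
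By~\eqref{eq:through} and the triangle inequality,
\[
d(g, h)
= \min_{k \in K} \bigl( d(g, k) + d(k, \pi(h)) \bigr) + d(\pi(h), h)
= d(g, \pi(h)) + d(\pi(h), h).
\]
Thus $\ip{g}{h} = q^{d(\pi(h), h)} \ip{g}{\pi(h)}$.
\end{proof}

\begin{thm}[Leinster]
\label{thm:union}
If $X = G \cup H$, where $K = G \cap H$ is convex in $X$ and $H$ projects to
$K$, then $\mg{X} = \mg{G} + \mg{H} - \mg{K}$.
\end{thm}

\begin{proof}
Every $h' \in C$ is orthogonal to $V(G)$: either Lemma~\ref{lemma:orth}
applies, or $h$ is at infinite distance from $K$, and so from $G$
by~\eqref{eq:through}.  The bases $V(G) \cup C$ of $L(X)$ and $V(K) \cup C$
of $L(H)$ therefore have matrices
\[
\begin{pmatrix} Z_G & 0 \\ 0 & Z_C \end{pmatrix},
\qquad
\begin{pmatrix} Z_K & 0 \\ 0 & Z_C \end{pmatrix}.
\]
By Lemma~\ref{lemma:basis}, $Z_C$ is invertible, $\mg{X} = \mg{G} + \mg{C}$
and $\mg{H} = \mg{K} + \mg{C}$.  Now subtract.
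\end{proof}

\section{Twists along an edge}
\label{sec:Whitney}

When some vertices fail to project, the matrix of our basis need not be block
diagonal.  We will see that it is nonetheless unchanged by a twist along an
edge.

Let $g_+ \neq g_-$ be vertices of a graph $G$, and $h_+ \neq h_-$ vertices of
a graph $H$.  Glue $G$ to $H$ by setting $g_\pm = h_\pm$ to obtain $X$, and
by setting $g_\pm = h_\mp$ to obtain $Y$, merging any double edge.  One says
that $X$ and $Y$ are related by a \demph{Whitney twist}, and the two
identified vertices are the \demph{gluing points}.

\begin{thm}[Leinster]
\label{thm:Whitney}
A Whitney twist whose gluing points are adjacent preserves magnitude:
$\mg{X} = \mg{Y}$.
\end{thm}

\begin{proof}
At least one of the edges $g_+g_-$ and $h_+h_-$ is present, and adding the
other changes neither $X$ nor $Y$, so suppose that both are.  Then in each of
$X$ and $Y$, the intersection of $G$ and $H$ is the edge $K = h_+h_-$, which
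is convex.  Hence Section~\ref{sec:union} applies to both graphs, with the
same family $C$ in $L(H)$, and $B = V(G) \cup C$ gives a basis of both $L(X)$
and $L(Y)$.  By Lemma~\ref{lemma:basis}, it suffices to show that $m_B$ and
$Z_B$ are the same for both.

The masses, the pairings within $V(G)$ and the pairings within $C$ can all be
computed in $L(G)$ or $L(H)$, by convexity.  This leaves $\ip{g}{h'}$, for
$g \in G$ and $h' \in C$.  If $h$ projects to $K$, it is $0$ in both graphs,
by Lemma~\ref{lemma:orth}.  If not, then $h' = h$ and
$d(h_+, h) = d(h_-, h)$: for as $h_+$ and $h_-$ are adjacent, unequal
distances would be finite and differ by exactly $1$, making the nearer of the
two a projection of $h$.  So by~\eqref{eq:through},
\[
d(g, h) = \min\{ d_G(g, g_+), d_G(g, g_-) \} + d_H(h_+, h)
\]
in both graphs, and again $\ip{g}{h'}$ is the same.
\end{proof}

\begin{example}
Let $G$ be the path with vertices $a, g_+, g_-$ in that order, and let $H$ be
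a triangle $h_+h_-s$ with a leaf $t$ attached at $h_+$.  Then $X$ and $Y$ are
not isomorphic.  With the vertices ordered as $g_+, g_-, a, s, t$, the last
rows of $Z_X$ and $Z_Y$ are
\[
(q,\ q^2,\ q^2,\ q^2,\ 1),
\qquad
(q^2,\ q,\ q^3,\ q^2,\ 1).
\]
Here $s' = s$, while $t' = t - qh_+$ means $t - qg_+$ in $X$ and $t - qg_-$
in $Y$.  In the new basis, both last rows become $(0, 0, 0, 0, 1 - q^2)$, and
in both graphs $t'$ has mass $1 - q$.
\end{example}

The proof also shows why adjacency matters.  If the gluing points are at
distance $2$, a vertex can be at distance $1$ from one and $2$ from the
other, and then it is neither projecting nor equidistant.  This happens in
the twisted pair of \cite[Example~4.16]{MG}, whose magnitudes differ.

\begin{remarks}
\begin{enumerate}
\item
The argument gives Roff's extension \cite[Theorem~6.5]{Roff} at no extra
cost.  In a \demph{sycamore twist}, $G$ and $H$ are glued along a common
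induced subgraph $K$, either by the identity or by an automorphism $\alpha$
of $K$.  It is assumed that $K$ is convex in both gluings, and that every
non-projecting $h \in H$ satisfies $d_H(k, h) = d_H(\alpha(k), h)$ for all
$k \in K$.  For such $h$, the right-hand side of~\eqref{eq:through} is the
same in both gluings, term by term.  The rest of the proof is unchanged.

\item
The proofs in~\cite{MG} also describe the \demph{weighting}
$w_X = Z_X^{-1}\one \in L(X)$, and we recover this too.  In the notation of
Lemma~\ref{lemma:basis}, $w_X = PZ_B^{-1}m_B$; that is, $w_X$ has coordinates
$Z_B^{-1}m_B$ in the basis $B$.  So in Theorem~\ref{thm:union},
$w_X - w_G = w_H - w_K$.  In Theorem~\ref{thm:Whitney}, $w_X$ and $w_Y$ have
the same coordinates in $B$, and hence agree away from the gluing points.

\item
Our change of basis is unitriangular.  Thus
$\det Z_X \det Z_K = \det Z_G \det Z_H$ in Theorem~\ref{thm:union}, and
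$\det Z_X = \det Z_Y$ in Theorem~\ref{thm:Whitney}.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{10}
\small

\bibitem{BLP}
R.~B. Bapat, A.~K. Lal, and S.~Pati.
\newblock A $q$-analogue of the distance matrix of a tree.
\newblock {\em Linear Algebra and its Applications}, 416:799--814, 2006.

\bibitem{BDKF}
E.~Bunch, D.~Dickinson, J.~Kline, and G.~Fung.
\newblock Practical applications of metric space magnitude and weighting
vectors.
\newblock arXiv:2006.14063, 2020.

\bibitem{CK}
P.~N. Choudhury and A.~Khare.
\newblock Distance matrices of a tree: two more invariants, and in a unified
framework.
\newblock arXiv:1903.11566, 2019.

\bibitem{Gomi}
K.~Gomi.
\newblock A direct proof for the positive definiteness of four point metric
spaces.
\newblock arXiv:2310.20690, 2023.

\bibitem{HW}
R.~Hepworth and S.~Willerton.
\newblock Categorifying the magnitude of a graph.
\newblock {\em Homology, Homotopy and Applications}, 19(2):31--60, 2017.

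\bibitem{Kapl}
I.~Kaplansky.
\newblock Reminiscences.
\newblock In {\em Paul Halmos: Celebrating 50 Years of Mathematics}.
Springer, New York, 1991.

\bibitem{MMS}
T.~Leinster.
\newblock The magnitude of metric spaces.
\newblock {\em Documenta Mathematica}, 18:857--905, 2013.

\bibitem{MG}
T.~Leinster.
\newblock The magnitude of a graph.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical
Society}, 166:247--264, 2019.
\newblock Also arXiv:1401.4623, 2014.

\bibitem{Meck}
M.~W. Meckes.
\newblock Magnitude, diversity, capacities, and dimensions of metric spaces.
\newblock {\em Potential Analysis}, 42:549--572, 2015.

\bibitem{Roff}
E.~Roff.
\newblock Magnitude, homology, and the {W}hitney twist.
\newblock arXiv:2211.02520, 2022.

\bibitem{TY}
Y.~Tajima and M.~Yoshinaga.
\newblock Causal order complex and magnitude homotopy type of metric spaces.
\newblock arXiv:2302.09752, 2023.

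\end{thebibliography}

\end{document}
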